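# A short proof of absorption for compact group actions with commuting Rokhlin towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a strongly self-absorbing C\*-algebra. Gardella and Lupini proved that a compact group action on a separable $D$-absorbing C\*-algebra absorbs every strongly self-absorbing action on $D$, provided it has finite Rokhlin dimension with commuting towers. We give a direct proof. The invariant unitaries needed for an Elliott intertwining are written down as products, with one factor for each tower. The proof applies to every action on $D$, strongly self-absorbing or not.

## 1. Introduction

**Theorem.** *Let $G$ be a compact group, $D$ a strongly self-absorbing C\*-algebra, and $A$ a separable C\*-algebra, not necessarily unital, with $A\cong A\otimes D$. Let $\alpha$ be an action of $G$ on $A$ with finite Rokhlin dimension with commuting towers. Then for every action $\delta$ of $G$ on $D$ there is an equivariant isomorphism*
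$$(A,\alpha)\cong(A\otimes D,\alpha\otimes\delta).$$
*Moreover, the fixed point algebra $A^\alpha$ and the crossed product $A\rtimes_\alpha G$ are $D$-absorbing.*

### Previous results

For strongly self-absorbing $\delta$ and second countable $G$, this is the absorption theorem of Gardella and Lupini [GL, Theorem 4.50(2) and Corollary 4.49]. Earlier results on crossed products treated Rokhlin actions [HW] and the case $D=\mathcal Z$ ([HWZ], [Ga]).

The proof in [GL] rests on an equivariant version of the Dadarlat–Winter trivialization theorem for $C(X)$-algebras [DW], and on Szabó's equivariant McDuff theorem [Sz1]. It treats trivial $\delta$ first, then unitarily regular $\delta$, and then general strongly self-absorbing $\delta$.

Szabó [Sz3] gave another proof, which also covers many noncompact groups. It builds on the equivariant McDuff theorem and on the theorem that absorption of a unitarily regular strongly self-absorbing action passes to equivariant extensions [Sz2].

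Forough and Gardella [FG] later proved a general absorption theorem for equivariant bundles. The assertion about crossed products is also proved in [GHS] for finite-dimensional $G$, using $C(X)$-algebras. It is extended to a class of residually compact groups in [CFW].

### What is new

Our proof uses no theorem about bundles or extensions, no McDuff criterion, no unitary regularity and no model theory. It treats all $\delta$ at once, and so removes the hypothesis that $\delta$ be strongly self-absorbing. I know of no earlier statement in this generality. Noncompact groups are not considered here.

The new step is Lemma 3, and its idea is as follows. Ignoring the group, a path of unitaries can move any compact subset of $A\otimes D$ almost into $A$, while almost fixing any given compact subset of $A$. We spread one such path over each Rokhlin tower and multiply the resulting invariant unitaries. At each point of the joint spectrum of the towers, some path has run to its end. That factor moves the given elements almost into $A$, and the later factors are chosen to leave them there.

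The supporting ideas are known, and we include their proofs. Paths of flip unitaries are used for patching in [TW], [HRW] and [DW]. The description of commuting towers by a $G$-space comes from [HP] and [GHS]. The last step is Elliott's one-sided intertwining [Rø, Proposition 2.3.5].

## 2. Definitions and quoted facts

The actions $\alpha$ and $\delta$ are point-norm continuous, and we assume $A\ne0$. For a C\*-algebra $E$, let $E^+$ be $E$ with a new unit adjoined. Let $U(1+E)$ be the group of unitaries of $E^+$ lying in $1+E$. Homomorphisms are extended unitally to $E^+$. We write $\operatorname{Ad}u(b)=ubu^*$.

Put $E_\infty=\ell^\infty(\mathbb N,E)/c_0(\mathbb N,E)$, which contains $E$ as the constant sequences. Kirchberg's central sequence algebra [Ki] is
$$F(A)=(A_\infty\cap A')/\operatorname{Ann}(A),\qquad \operatorname{Ann}(A)=\{c\in A_\infty: cA=Ac=0\}.$$
Its unit is represented by any sequential approximate unit of $A$. Actions extend coordinatewise to these algebras. We never need continuity of the extended actions.

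The action $\alpha$ has *Rokhlin dimension at most $d$* if there are equivariant completely positive contractive (c.p.c.) order zero maps
$$\eta_0,\dots,\eta_d\colon C(G)\to F(A),\qquad \sum_j\eta_j(1)=1.$$
Here $G$ acts on $C(G)$ by left translation, and *order zero* means that orthogonal positive elements have orthogonal images. The ranges automatically lie in the continuous part of $F(A)$. One adds *with commuting towers* if the ranges can be chosen to commute pairwise.

A separable unital C\*-algebra $D\neq\mathbb C$ is *strongly self-absorbing* if $y\mapsto y\otimes1$ is approximately unitarily equivalent to an isomorphism $D\to D\otimes D$. Such algebras are nuclear [TW]. By the definition, $y\mapsto y\otimes 1$ is a pointwise limit of isomorphisms. Writing $A=A_0\otimes D$ and tensoring these with $\mathrm{id}_{A_0}$, we get isomorphisms
$$\gamma_n\colon A\to A\otimes D\quad\text{with}\quad \gamma_n(a)\to a\otimes1\quad(a\in A).\tag{1}$$

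We quote two standard facts. Neither involves a group action.

**Fact A** ([TW, Proposition 1.13], with [Wi, Remark 3.3]). The flip on $D\otimes D$ is approximately inner through unitaries homotopic to $1$. In particular, there are continuous paths $u_n\colon[0,1]\to U(D\otimes D)$ with $u_n(0)=1$ and $\operatorname{Ad}u_n(1)(1\otimes y)\to y\otimes1$ for all $y\in D$.

**Fact B** (the structure theorem of [WZ]). A c.p.c. order zero map $\eta$ on a unital C\*-algebra satisfies $\eta(f)\eta(f')=\eta(1)\eta(ff')$.

Fact A depends on Winter's theorem that $D$ is $\mathcal Z$-stable, which the proof in [GL] also uses.

## 3. Proof of the theorem

Put $B=A\otimes D$ and $\beta=\alpha\otimes\delta$. Identify $A$ with the invariant subalgebra $A\otimes 1$ of $B$.

### A path of unitaries

**Lemma 1.** *Let $K\subset A$ and $H\subset B$ be compact, and let $\varepsilon>0$. There is a continuous path $v\colon[0,1]\to U(1+B)$ with $v(0)=1$ such that*
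$$\|[v(s),a]\|<\varepsilon,\qquad \operatorname{dist}(\operatorname{Ad}v(1)(b),A)<\varepsilon\qquad(s\in[0,1],\ a\in K,\ b\in H).$$

*Proof.* Choose an approximate unit $(e_n)$ of positive contractions in $A$ with $e_{n+1}e_n=e_n$. Let $z_n(s)$ be the image of the function $r\mapsto u_n(rs)$ under the homomorphism
$$C([0,1])\otimes D\otimes D\to A^+\otimes D\otimes D,\qquad f\otimes c\mapsto f(e_n)\otimes c.$$
Since $u_n(0)=1$, this defines a continuous path $z_n$ in $U(1+A\otimes D\otimes D)$ starting at $1$. (It is the nonunital substitute for $1\otimes u_n$.) If $a\in e_mAe_m$ and $n>m$, then $f(e_n)a=af(e_n)=f(1)a$. Hence
$$\operatorname{Ad}z_n(s)(a\otimes c)=a\otimes\operatorname{Ad}u_n(s)(c)\qquad(c\in D\otimes D).$$

The isomorphism $\gamma_n\otimes\mathrm{id}_D\colon B\to A\otimes D\otimes D$ maps $A$ onto $A\otimes D\otimes1$. Put $v_n(s)=(\gamma_n\otimes\mathrm{id}_D)^{-1}(z_n(s))$. For $a$ and $n$ as above and $y\in D$, we get
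$$\|[v_n(s),a]\|\le2\|\gamma_n(a)-a\otimes1\|$$
and
$$\begin{aligned}\operatorname{dist}(\operatorname{Ad}v_n(1)(a\otimes y),A)&\le\|\operatorname{Ad}z_n(1)(\gamma_n(a)\otimes y)-a\otimes y\otimes1\|\\&\le\|\gamma_n(a)-a\otimes1\|\,\|y\|+\|a\|\,\|\operatorname{Ad}u_n(1)(1\otimes y)-y\otimes1\|.\end{aligned}$$
By (1) and Fact A, the seminorms $a\mapsto\sup_s\|[v_n(s),a]\|$ on $A$ and $b\mapsto\operatorname{dist}(\operatorname{Ad}v_n(1)(b),A)$ on $B$ therefore tend to zero on sets with dense span. They are bounded by $2\|\cdot\|$, so they tend to zero uniformly on compact sets. Take $v=v_n$ with $n$ large. ∎

### The towers as coordinates

Fix commuting towers $\eta_0,\dots,\eta_d$. By Fact B each range is commutative. The ranges thus generate a unital, commutative, invariant subalgebra $C(X)\subset F(A)$, with $X$ compact Hausdorff. The group acts on $X$ by homeomorphisms, with $(g\cdot c)(x)=c(g^{-1}x)$. Give $C(X,B)=C(X)\otimes B$ the diagonal action. Its fixed points are the equivariant continuous maps $X\to B$.

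**Lemma 2.**

1. *There are invariant continuous functions $t_0,\dots,t_d\colon X\to[0,1]$ with $\max_jt_j(x)=1$ for all $x$, and continuous maps $g_j\colon\{t_j>0\}\to G$ with $g_j(gx)=g\,g_j(x)$.*
2. *There is an equivariant homomorphism $\rho\colon C(X,B)\to B_\infty$ that sends each constant function $b$ to $b$ and maps $C(X,A)$ into $A_\infty$.*

*Proof.* (1) Put $t_j=\min\{1,(d+1)\eta_j(1)\}$. These functions are invariant, and their maximum is $1$ because $\sum_j\eta_j(1)=1$. If $t_j(x)>0$, Fact B shows that
$$f\mapsto\eta_j(f)(x)/\eta_j(1)(x)$$
is a character of $C(G)$. It is therefore evaluation at a point $g_j(x)\in G$. The character depends continuously on $x$, and $g_j$ is equivariant because $\eta_j$ is.

(2) Inside $B_\infty$, the algebra $A_\infty\cap A'$ commutes with $B$, and $\operatorname{Ann}(A)$ annihilates $B$. Both statements can be checked on elementary tensors. So $\rho([c]\otimes b)=cb$ defines an equivariant homomorphism on $C(X)\otimes_{\max}B=C(X,B)$, and it maps $C(X,A)$ into $A_\infty$. An approximate unit of $A$ is also one of $B$, so $\rho(1\otimes b)=b$. ∎

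### Invariant unitaries

**Lemma 3.** *Let $K\subset A$ and $H\subset B$ be finite, and let $\varepsilon>0$. There is a $\beta$-invariant $u\in U(1+B)$ such that*
$$\|[u,a]\|<\varepsilon,\qquad\operatorname{dist}(ubu^*,A)<\varepsilon\qquad(a\in K,\ b\in H).\tag{2}$$

*Proof.* We first construct an equivariant continuous map $w\colon X\to U(1+B)$ all of whose values satisfy (2).

Put $\varepsilon'=\varepsilon/(d+1)$, $K_0=G\cdot K$ and $H_0=G\cdot H$. For $j=0,\dots,d$ in turn, suppose that compact invariant sets $K_j\subset A$ and $H_j\subset B$ have been defined. Let $v_j$ be a path given by Lemma 1 for $K_j$, $H_j$ and $\varepsilon'$. Set
$$w_j(x)=\begin{cases}\beta_{g_j(x)}\big(v_j(t_j(x))\big)&\text{if }t_j(x)>0,\\ 1&\text{if }t_j(x)=0.\end{cases}$$
This map is equivariant. It is continuous, including at the zeros of $t_j$, because $\|w_j(x)-1\|=\|v_j(t_j(x))-1\|$.

By compactness there is a finite set $E_j\subset A$ such that every element of $\operatorname{Ad}v_j(1)(H_j)$ has distance less than $\varepsilon'$ from $E_j$. Define compact invariant sets
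$$K_{j+1}=K_j\cup G\cdot E_j,\qquad H_{j+1}=\{\operatorname{Ad}w_j(x)(b):x\in X,\ b\in H_j\}.$$
Since $K_j$ and $H_j$ are invariant, applying $\beta_{g_j(x)}$ to the estimates for $v_j$ gives:

- **(a)** $\|[w_j(x),a]\|<\varepsilon'$ for all $a\in K_j$ and $x\in X$.
- **(b)** $\operatorname{dist}(\operatorname{Ad}w_j(x)(b),K_{j+1})<\varepsilon'$ for all $b\in H_j$, whenever $t_j(x)=1$.

Now put
$$w=w_d\cdots w_1w_0.$$
Fix $x\in X$. By (a), $\|[w(x),a]\|<\varepsilon$ for $a\in K$. Let $b\in H$, and choose $j$ with $t_j(x)=1$. Conjugating successively by $w_0(x),\dots,w_{j-1}(x)$ takes $b$ into $H_j$. By (b), conjugating next by $w_j(x)$ takes it to within $\varepsilon'$ of some $a\in K_{j+1}$. By (a), each of the remaining $d-j$ factors moves $a$ by less than $\varepsilon'$. Hence
$$\|w(x)bw(x)^*-a\|<(1+d-j)\varepsilon'\le\varepsilon.$$
So every $w(x)$ satisfies (2).

It remains to pass from $X$ back to $B$. For $b\in H$, the open sets $\{x:\|w(x)bw(x)^*-a\|<\varepsilon\}$, indexed by $a\in A$, cover $X$. A partition of unity gives $\operatorname{dist}(wbw^*,C(X,A))<\varepsilon$. Thus $W=\rho(w)\in U(1+B_\infty)$ is invariant and satisfies
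$$\|[W,a]\|<\varepsilon,\qquad\operatorname{dist}(WbW^*,A_\infty)<\varepsilon\qquad(a\in K,\ b\in H).\tag{3}$$

Represent $W$ by a bounded sequence $y_n\in1+B$. Invariance means that $\|\beta_g(y_n)-y_n\|\to0$ for each $g\in G$. By dominated convergence, the invariant elements
$$\bar y_n=\int_G\beta_g(y_n)\,dg\in 1+B$$
also represent $W$, where $dg$ is normalized Haar measure. Since $W$ is unitary, $\bar y_n$ is invertible for large $n$, and the invariant unitaries $\bar y_n|\bar y_n|^{-1}\in U(1+B)$ still represent $W$. By (3), they satisfy (2) for large $n$. ∎

### The intertwining

Let $(a_k)$ and $(b_k)$ be dense sequences in $A$ and $B$, and put $U_0=1$. Using Lemma 3, choose inductively invariant unitaries $V_n\in U(1+B)$ and elements $c_{n,1},\dots,c_{n,n}\in A$ such that, with $U_n=V_nU_{n-1}$,
$$\begin{aligned}\|U_nb_kU_n^*-c_{n,k}\|&<2^{-n}&&\text{for }k\le n,\\ \|[V_n,a]\|&<2^{-n}&&\text{for }a\in\{a_k:k\le n\}\cup\{c_{m,k}:k\le m<n\}.\end{aligned}$$
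We have $\|U_n^*aU_n-U_{n-1}^*aU_{n-1}\|=\|[V_n,a]\|$. So the limit
$$\varphi(a)=\lim_nU_n^*aU_n$$
exists for each $a=a_k$, and hence for all $a\in A$. It defines an isometric homomorphism $\varphi\colon A\to B$, which is equivariant because the $U_n$ are invariant. For $n\ge k$,
$$\|\varphi(c_{n,k})-b_k\|\le\sum_{m>n}2^{-m}+\|U_n^*c_{n,k}U_n-b_k\|<2^{1-n}.$$
Thus $\varphi$ has dense range, and is an isomorphism $(A,\alpha)\to(A\otimes D,\alpha\otimes\delta)$.

Taking $\delta$ trivial gives
$$A^\alpha\cong(A\otimes D)^{\alpha\otimes\mathrm{id}}=A^\alpha\otimes D,\qquad A\rtimes_\alpha G\cong(A\otimes D)\rtimes_{\alpha\otimes\mathrm{id}}G\cong(A\rtimes_\alpha G)\otimes D.$$
This completes the proof of the theorem. ∎

## 4. Complement: the containment statements

Alongside absorption, [GL, Theorem 4.50] records two auxiliary relations, written there as $(D,\delta)\precsim_d(A,\alpha)$ and $(D,\delta)\precsim^{\mathrm c}_d(A,\alpha)$. The first does not assume commuting towers. We needed neither, but for completeness we prove a statement containing both.

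**Proposition.** *Let $A\cong A\otimes D$ be separable, let $\alpha$ have Rokhlin dimension at most $d$, and let $\delta$ be any action on $D$. For each separable, unital, invariant subalgebra $C\subset D_\infty$ there are equivariant c.p.c. order zero maps $\psi_0,\dots,\psi_d\colon C\to F(A)$ with $\sum_j\psi_j(1)=1$. If the towers commute, one can take $\psi_0$ to be a unital homomorphism and the other maps to be zero.*

*Proof.* We first find equivariant c.p.c. order zero maps $\sigma_{j,n}\colon B\to A_\infty$ such that
$$\limsup_n\|[\sigma_{j,n}(b),a]\|\le\|[b,a]\|,\qquad\sum_j\sigma_{j,n}(a)\to a\qquad(a\in A,\ b\in B).\tag{4}$$
If the towers commute, take $\sigma_{0,n}=\varphi^{-1}\circ\operatorname{Ad}U_n^*$ from Section 3, and let the other maps be zero. In general, the formula
$$\Pi_n(b)(g)=\alpha_g\gamma_n^{-1}\beta_g^{-1}(b)$$
defines equivariant homomorphisms $\Pi_n\colon B\to C(G,A)$. By (1) and compactness of orbits, $\Pi_n(a)\to1\otimes a$. The maps $\rho_j\colon C(G,A)\to A_\infty$ given by $f\otimes a\mapsto\eta_j(f)a$ are equivariant c.p.c. $A$-bimodule maps, and they have order zero by Fact B. So $\sigma_{j,n}=\rho_j\circ\Pi_n$ satisfies (4).

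Choose dense sequences $(a_k)$ in $A$ and $(y_k)$ in $C$, and represent $y_k$ by $(y_{k,m})_m$. We claim that for each $m$ there are equivariant c.p.c. maps $\theta_{j,m}\colon D\to A$ such that
$$\|[\theta_{j,m}(y),a_k]\|,\quad\|\theta_{j,m}(y)\theta_{j,m}(y')-\theta_{j,m}(1)\theta_{j,m}(yy')\|,\quad\Big\|\sum_i\theta_{i,m}(1)a_k-a_k\Big\|\tag{5}$$
are all less than $1/m$, for all $j$, all $k\le m$ and all $y,y'\in\{y_{1,m},\dots,y_{m,m}\}$.

Averaging over $G$ gives an approximate unit of invariant positive contractions in $A$. Take $e$ far along it, and then take $n$ large. By (4) and Fact B, the equivariant c.p.c. order zero maps $y\mapsto\sigma_{j,n}(e\otimes y)$ satisfy the required bounds in $A_\infty$. A c.p.c. map from a separable nuclear C\*-algebra to a quotient has a c.p.c. lift [CE], so each of these maps lifts to a sequence of c.p.c. maps $\lambda_l\colon D\to A$. Replace $\lambda_l$ by the equivariant map $\int_G\alpha_g\lambda_l\delta_g^{-1}\,dg$. By dominated convergence the new sequence is still a lift, and a sufficiently late coordinate proves the claim.

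The maps $(x_m)_m\mapsto(\theta_{j,m}(x_m))_m$ from $D_\infty$ to $A_\infty$ are equivariant and c.p.c. By (5), they induce order zero maps $\psi_j\colon C\to F(A)$ with $\sum_j\psi_j(1)=1$. In the commuting case we take $\theta_{j,m}=0$ for $j>0$. Then $\psi_0$ is unital, and so is a homomorphism by Fact B. ∎
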